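\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\KR}{K_{\mathrm{KR}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{A bound for the Kalton--Roberts constant without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A10; Secondary 28A12, 41A65, 60C05}
\keywords{Kalton--Roberts constant, nearly additive set function,
best uniform approximation, random set, branching process}

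\begin{document}

\begin{abstract}
The Kalton--Roberts constant \(\KR\) measures how far an approximately
additive real-valued set function can be from the additive ones.  We give a
short, self-contained proof that
\[
        \KR\leqslant\frac{23}{3}.
\]
This contains the bound \(18.70835\) of Ho and Kania.  A separation argument
produces an almost extremal random set which contains each point with
probability at most \(1/4\).  We then split five copies of this set and
reassemble the pieces, adapting a rounding argument of Feige.  The proof
needs no expanders and no numerical verification.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\cF\) be an algebra of sets and let \(\Delta\geqslant0\).  We say that
\(f\colon\cF\to\RR\) is \(\Delta\)-additive when it vanishes at
\(\varnothing\) and satisfies
\begin{equation}\label{eq:additivity}
 \lvert f(S\cup T)-f(S)-f(T)\rvert\leqslant\Delta
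 \qquad\text{for all disjoint }S,T\in\cF.
\end{equation}
Kalton and Roberts \cite{KaltonRoberts} discovered that the uniform distance
from such a function to the finitely additive signed measures is at most an
absolute constant times \(\Delta\).  The optimal constant is written \(\KR\).

Their estimate \(\KR\leqslant44.5\) was lowered to \(38.8\) by Bondarenko,
Prymak and Radchenko \cite{BPR}, and recently to \(374167/20000=18.70835\) by
Ho and Kania \cite[Theorem~A]{HoKania}.  For the variant in which the
approximating function may have a constant term, Feige, Feldman and
Talgam-Cohen \cite{FFT} had reached a bound below \(24\).  All of these proofs
rely on expanders.  In the other direction, Gnacik, Guzik and Kania
\cite{GGK} showed that \(\KR\geqslant3\).

We prove the theorem of Ho and Kania in the following stronger form.

\begin{theoremA}
Let \(f\) be a \(\Delta\)-additive function on an algebra of sets \(\cF\),
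where \(\Delta\geqslant0\).  Then some finitely additive signed measure
\(\mu\) on \(\cF\) satisfies
\[
        \sup_{S\in\cF}\lvert f(S)-\mu(S)\rvert\leqslant\frac{23}{3}\,\Delta.
\]
In particular, \(\KR\leqslant23/3<374167/20000\).
\end{theoremA}

The argument starts as in \cite{HoKania}: we pass to a finite algebra,
subtract a best additive approximation, and use duality to obtain a random
maximiser \(P\) and a random minimiser \(Q\) of \(f\).  Duality was used in
this way earlier in \cite{CDDK,FFT}.  In \cite{FFT,HoKania}, point
frequencies are then lowered by repeated intersections.  For us the single
difference \(P\setminus Q\) is enough.

The main simplification lies in the recombination step.  An expander
accommodates every sufficiently sparse pattern in which a point may occur in
a list of sets.  If the sets are sampled independently, only a random pattern
has to be accommodated, and a tree will do.  This idea is due to Feige
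\cite{Feige}, who rounded fractional allocations for subadditive utilities by
labelling the edges of a graph of large girth with random sets and orienting
the forest belonging to each point.  Versions of his method on a tree appear
in \cite[Section~3.3 and Appendix~D]{MNPSSS} and \cite[Lemma~3.10]{CFHLZ}, and
the comparison of random weights with an independent copy is also central to
the work of Correa and Cristi \cite{CorreaCristi}.  Section~3 is an adaptation
of Feige's argument, proved here in full.  Our contribution is the observation
that, applied once to \(P\setminus Q\), it replaces the three expanders, the
two recombination schemes and the case analysis of \cite{HoKania}.

\section{Finite reduction and extremal sets}

The passage to finite algebras is the usual compactness argument.

\begin{lemma}\label{lem:finite}
It suffices to prove Theorem~A when \(\Delta=1\) and \(\cF\) is the power set
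of a finite set.
\end{lemma}

\begin{proof}
If \(\Delta=0\), take \(\mu=f\).  Otherwise, divide \(f\) by \(\Delta\) to
arrange that \(\Delta=1\).  For a finite subalgebra \(\cG\subseteq\cF\), let
\(X_\cG\) consist of the functions \(\nu\colon\cF\to\RR\) which are additive
on \(\cG\) and satisfy \(\lvert f-\nu\rvert\leqslant23/3\) everywhere.  By
Tychonoff's theorem, \(X_\cG\) is compact for pointwise convergence.  It is
non-empty: as \(\cG\) is isomorphic to a finite power set, the finite case
defines \(\nu\) on \(\cG\), and we may put \(\nu=f\) elsewhere.  Finitely many
finite subalgebras generate a finite subalgebra, so any finitely many of the
sets \(X_\cG\) meet.  Hence they all have a common element \(\mu\), which is
additive on \(\cF\).
\end{proof}

From now on we fix a finite set \(U\) and a \(1\)-additive function
\(f\colon2^U\to\RR\).  The additive functions on \(2^U\) form a
finite-dimensional space, so one of them is nearest to \(f\).  Subtracting it
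does not affect \eqref{eq:additivity}, and we may therefore suppose that
\begin{equation}\label{eq:best}
 M:=\lVert f\rVert_\infty\leqslant\lVert f-\mu\rVert_\infty
 \qquad\text{for every additive }\mu.
\end{equation}
Our task is to show that \(M\leqslant23/3\), so we also suppose that \(M>0\).
The \emph{point frequencies} of a random set \(A\subseteq U\) are the numbers
\(\PP(i\in A)\), \(i\in U\).

\begin{lemma}\label{lem:duality}
After a possible change of the sign of \(f\), there are random sets
\(P,Q\subseteq U\) with
\[
 f(P)=M,\qquad f(Q)=-M,\qquad
 \PP(i\in P)\leqslant\PP(i\in Q)\quad(i\in U).
\]
\end{lemma}

\begin{proof}
We claim that the origin of \(\RR^U\) lies in the convex hull of
\[
        \{\one_S:f(S)=M\}\cup\{-\one_S:f(S)=-M\}.
\]
If not, a separating linear functional gives an additive \(\mu\) which is
strictly positive wherever \(f=M\) and strictly negative wherever \(f=-M\).
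Since \(2^U\) is finite, \(\lVert f-\varepsilon\mu\rVert_\infty<M\) for small
\(\varepsilon>0\), contrary to \eqref{eq:best}.

Thus there are non-negative coefficients, not all zero, such that
\[
        \sum_{f(S)=M}x_S\one_S=\sum_{f(S)=-M}y_S\one_S.
\]
Every set occurring here is non-empty, because \(M>0\).  Hence both
\(p=\sum x_S\) and \(q=\sum y_S\) are positive.  Changing the sign of \(f\)
interchanges them, so we may assume that \(q\leqslant p\).  Let \(P\) and
\(Q\) have the distributions \((x_S/p)\) and \((y_S/q)\).  The identity above
then reads \(p\,\PP(i\in P)=q\,\PP(i\in Q)\) for all \(i\in U\), which gives
the required inequality.
\end{proof}

We keep this choice of sign.

\begin{lemma}\label{lem:difference}
There is a random set \(A\subseteq U\) with point frequencies at most \(1/4\)
such that \(f(A)\geqslant M-2\).
\end{lemma}

\begin{proof}
Sample the sets \(P\) and \(Q\) of Lemma~\ref{lem:duality} independently, and
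put \(A=P\setminus Q\).  Then
\[
 \PP(i\in A)=\PP(i\in P)\,\PP(i\notin Q)
 \leqslant\PP(i\in Q)\,\PP(i\notin Q)\leqslant\frac14.
\]
Since \(f(Q\setminus P)\geqslant-M=f(Q)\), two applications of
\eqref{eq:additivity} give
\[
 f(P\cap Q)\leqslant f(Q)-f(Q\setminus P)+1\leqslant1,
 \qquad
 f(A)\geqslant f(P)-f(P\cap Q)-1\geqslant M-2.\qedhere
\]
\end{proof}

\section{Random weights and recombination}

We shall split a random set by comparing two random weights at each of its
points.  The weights are the total population sizes of a subcritical branching
process.  A \emph{copy} of a random object means one with the same
distribution.

\begin{lemma}\label{lem:weights}
Let \(A\subseteq U\) be a random set with point frequencies strictly less than
\(1/4\).  There is a random function \(h\colon U\to\{1,2,\dots\}\) with the
following property.  If \(A_1,\dots,A_4\) are copies of \(A\) and
\(h_1,\dots,h_4\) are copies of \(h\), all eight independent, then
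\begin{equation}\label{eq:recursion}
        1+\sum_{k=1}^4\one_{A_k}h_k
\end{equation}
is again a copy of \(h\).
\end{lemma}

\begin{proof}
Take independent copies \(A_w\) of \(A\), indexed by the non-empty finite
words \(w\) in the letters \(1,2,3,4\), and define
\[
 h=1+\sum_{n=1}^\infty\ \sum_{k_1,\dots,k_n=1}^4
   \one_{A_{k_1}}\one_{A_{k_1k_2}}\cdots\one_{A_{k_1k_2\dots k_n}}.
\]
For every \(i\in U\),
\[
        \EE h(i)=\sum_{n=0}^\infty\bigl(4\,\PP(i\in A)\bigr)^n<\infty,
\]
so almost surely \(h\) is finite on all of \(U\).  Grouping the terms by their
first letter writes \(h\) in the form \eqref{eq:recursion}, where \(h_k\) is
built from the array \((A_{kw})_w\) exactly as \(h\) is built from
\((A_w)_w\).  Each \(h_k\) is thus a copy of \(h\).  Moreover,
\(A_1,\dots,A_4,h_1,\dots,h_4\) are independent, since they depend on
disjoint sets of words.
\end{proof}

\begin{lemma}\label{lem:recombination}
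Every random set \(A\subseteq U\) with point frequencies at most \(1/4\)
satisfies
\begin{equation}\label{eq:recombination}
        5\,\EE f(A)\leqslant2M+13.
\end{equation}
\end{lemma}

\begin{proof}
Replacing \(A\) by \(\varnothing\) on an independent event of probability
\(\varepsilon>0\) multiplies both \(\EE f(A)\) and the point frequencies by
\(1-\varepsilon\).  On letting \(\varepsilon\to0\), we see that it is enough
to treat frequencies strictly less than \(1/4\).

Let \(h\) be given by Lemma~\ref{lem:weights}.  Take copies \(A_1,\dots,A_5\)
of \(A\) and \(h_1,\dots,h_5\) of \(h\), all ten independent.  For
\(1\leqslant k\leqslant5\), put
\[
        g_k=1+\sum_{j\neq k}\one_{A_j}h_j
\]
and
\[
 B_k=\{i\in A_k:h_k(i)\geqslant g_k(i)\},
 \qquad
 C_k=\{i\in A_k:h_k(i)>g_k(i)\}.
\]

For fixed \(k\), the objects \(A_k,h_k,g_k\) are independent, and \(g_k\) is a
copy of \(h\) by Lemma~\ref{lem:weights}.  Interchanging \(h_k\) and \(g_k\)
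therefore preserves the joint distribution of the three.  It turns \(C_k\)
into \(A_k\setminus B_k\), so these two sets have the same distribution.  By
\eqref{eq:additivity},
\begin{equation}\label{eq:split}
 \EE f(A)\leqslant\EE f(B_k)+\EE f(A_k\setminus B_k)+1
 =\EE f(B_k)+\EE f(C_k)+1.
\end{equation}

The sets \(B_1,\dots,B_5\) are pairwise disjoint.  Indeed, a point
\(i\in B_j\cap B_k\) with \(j\neq k\) would lie in both \(A_j\) and \(A_k\),
and we would have
\[
        h_k(i)\geqslant g_k(i)>h_j(i)\geqslant g_j(i)>h_k(i).
\]
Four applications of \eqref{eq:additivity} now give
\[
 \sum_{k=1}^5f(B_k)\leqslant f(B_1\cup\dots\cup B_5)+4\leqslant M+4.
\]
The sets \(C_k\subseteq B_k\) are pairwise disjoint too, so likewise
\(\sum_kf(C_k)\leqslant M+4\).  Summing \eqref{eq:split} over \(k\), we obtain
\(5\,\EE f(A)\leqslant2(M+4)+5\), as required.
\end{proof}

The construction has a simple picture.  Label the edges of the \(5\)-regular
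tree by independent copies of \(A\).  The edges whose labels contain a given
point \(i\) form finite clusters.  Each such edge cuts its cluster in two and
hands \(i\) to its endpoint in the smaller part, so that no vertex receives
\(i\) twice.  For the \(k\)th edge at the root, \(g_k(i)\) and \(h_k(i)\)
count the vertices in the near and far parts.  The sets \(B_k\) and \(C_k\)
correspond to the two ways of settling ties.

\section{Proof of Theorem A}

Let \(f\) and \(M\) be as in Section~2, and let \(A\) be the random set of
Lemma~\ref{lem:difference}.  By Lemma~\ref{lem:recombination},
\[
        5(M-2)\leqslant5\,\EE f(A)\leqslant2M+13.
\]
Hence \(M\leqslant23/3\).  This is the finite case, and the theorem follows
from Lemma~\ref{lem:finite}.\qed

\begin{thebibliography}{99}

\bibitem{BPR}
A.~V. Bondarenko, A.~Prymak and D.~Radchenko,
\emph{On concentrators and related approximation constants},
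J. Math. Anal. Appl. \textbf{402} (2013), no.~1, 234--241.

\bibitem{CFHLZ}
Y.~Chen, Y.~Feng, W.~Hu, S.~Li and R.~Zhang,
\emph{Santa Claus and weighted Nash social welfare with subadditive
valuations},
preprint (2026), arXiv:2611.05229.

\bibitem{CDDK}
F.~Chierichetti, A.~Das, A.~Dasgupta and R.~Kumar,
\emph{Approximate modularity},
Proc. 56th IEEE Symposium on Foundations of Computer Science (2015),
1143--1162.

\bibitem{CorreaCristi}
J.~Correa and A.~Cristi,
\emph{A constant factor prophet inequality for online combinatorial auctions},
Proc. 55th ACM Symposium on Theory of Computing (2023), 686--697.

\bibitem{Feige}
U.~Feige,
\emph{On maximizing welfare when utility functions are subadditive},
SIAM J. Comput. \textbf{39} (2009), no.~1, 122--142.

\bibitem{FFT}
U.~Feige, M.~Feldman and I.~Talgam-Cohen,
\emph{Approximate modularity revisited},
SIAM J. Comput. \textbf{49} (2020), no.~1, 67--97.

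\bibitem{GGK}
M.~Gnacik, M.~Guzik and T.~Kania,
\emph{Approximate modularity: Kalton's constant is not smaller than 3},
Proc. Amer. Math. Soc. \textbf{149} (2021), no.~2, 661--669.

\bibitem{HoKania}
B.~S. Ho and T.~Kania,
\emph{A new bound for the Kalton--Roberts constant},
preprint (2026), arXiv:2606.06807.

\bibitem{KaltonRoberts}
N.~J. Kalton and J.~W. Roberts,
\emph{Uniformly exhaustive submeasures and nearly additive set functions},
Trans. Amer. Math. Soc. \textbf{278} (1983), no.~2, 803--816.

\bibitem{MNPSSS}
C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M. Sundaram and C.~Swamy,
\emph{Efficient algorithms for online subadditive combinatorial allocations},
preprint (2026), arXiv:2610.09050.

\end{thebibliography}
\end{document}
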